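\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[A short proof of the $b$-Poisson action-angle theorem]{A short proof of the action-angle theorem for $b$-Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the action-angle theorem of Kiesenhofer, Miranda and Scott for $b$-integrable systems. It needs no torus action on a neighborhood, no Darboux--Carath\'eodory theorem and no $b$-cohomology. It also shows that the constant in the normal form, which is the modular period near the Liouville torus, can be a proper multiple of the modular period of the whole exceptional hypersurface.
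\end{abstract}

\maketitle

\section{Introduction}

Near a compact regular invariant manifold, an integrable system on a symplectic manifold admits action-angle coordinates. There are two classical routes to this theorem. Mineur \cite{Min} and Arnold \cite{Arn} define the actions as periods of a primitive of the symplectic form and obtain the angles from a generating function; see also \cite{Fej,GvS}. Duistermaat \cite{Dui} first turns the joint flow of the integrals into a torus action. The second route was extended to Poisson manifolds by Laurent-Gengoux, Miranda and Vanhaecke \cite{LMV}, and it was shortened and generalized by Zung \cite{Zun}.

A $b$-Poisson manifold is symplectic outside a hypersurface $Z$, along which the symplectic form has a logarithmic pole. Kiesenhofer, Miranda and Scott \cite{KMS} constructed action-angle coordinates around Liouville tori contained in $Z$, following the second route. They prove a Darboux--Carath\'eodory theorem for $b$-functions and uniformize the period lattices of the nearby tori, using a result on toric actions from \cite{GMPS}. They show that the resulting action is Poisson by a lemma of \cite{LMV}, and $b$-Hamiltonian by the Mazzeo--Melrose theorem. Finally they propagate a local chart by the action. The later versions for non-commutative systems \cite{KM1} and for $b^m$-symplectic manifolds \cite{MP} also rest on a torus action and a Darboux--Carath\'eodory theorem.

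Here we dispense with all of these steps. We extend the linear angles $\varphi_j$ of the given torus to a neighborhood in an arbitrary way. Subtracting the pole of $\omega$ and taking periods of a primitive of the remainder gives
\[
\omega=\sum_j da_j\wedge d\varphi_j+\sum_i df_i\wedge dg_i ,
\]
where the $f_i$ are the integrals, the $a_j$ are functions of them, and the $g_i$ are smooth. The matrix $A=(\partial a_j/\partial f_i)$ is smooth and invertible across $Z$, and the true angles are
\[
\theta=\varphi+A^{-1}g .
\]
Flows are used only to recognize the one given torus as a quotient of $\R^n$. The other tools are a tubular neighborhood, the inverse function theorem and the homotopy invariance of ordinary de Rham cohomology. In particular, the symplectic action-angle theorem is not assumed.

Several ingredients are borrowed. The period integrals and the function $S$ in Step~1 below are those of Mineur and Arnold. Absorbing a leftover term by a shift of the angles is familiar from \cite{Dui,Zun}. The splitting of a $b$-form into a pole and a smooth part is taken from \cite{GMP2}, and a logarithmic primitive of the model form appears in \cite{KM2}. Our contribution is to combine them into a direct proof which is valid on $Z$.

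One clause of the statement in \cite{KMS} needs care. The constant $c$ in the normal form is identified there with the modular period of the component of $Z$ containing the torus. We prove this for the exceptional hypersurface of the coordinate neighborhood. If the component is taken in all of $M$ and has modular period $k$, we prove that $c=Nk$, where $N$ counts the components in which the torus meets a symplectic leaf. Every $N\ge1$ occurs, so under this second reading the clause is false without the factor $N$.

\medskip
\noindent{\bf Organization of this paper:} Section~\ref{sec:pre} fixes conventions on residues and modular periods. Section~\ref{sec:int} recalls $b$-integrable systems and gives the examples with $N>1$. The theorem is stated and proved in Section~\ref{sec:aa}.

\section{Preliminaries}\label{sec:pre}

We write $\T^n=\R^n/\Z^n$, and $B^n$ denotes an open ball about $0\in\R^n$ which may be shrunk as needed.

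\subsection{$b$-Symplectic forms and their residues}

Let $Z\subset M^{2n}$ be a hypersurface. As in \cite{KMS}, we assume that it has a defining function $t$ on a neighborhood. A {\bf $b$-form} of degree two is smooth off $Z$, and near $Z$ it can be written as
\[
\omega=\frac{dt}{t}\wedge\alpha'+\beta',\qquad \alpha',\beta'\text{ smooth}.
\]
It is {\bf $b$-symplectic} if it is closed and is nondegenerate on the bundle whose sections are the vector fields tangent to $Z$. Its inverse is then a smooth Poisson tensor, called a {\bf $b$-Poisson structure} with exceptional hypersurface $Z$; see \cite{GMP2}.

A {\bf $b$-function} $f$ is smooth off $Z$, and near each component of $Z$ it is the sum of a constant multiple $\kappa\log|t|$ and a smooth function. The equation $\iota_{X_f}\omega=-df$ defines a smooth vector field tangent to $Z$, and $\{f,g\}=\omega(X_f,X_g)=X_fg$. Identities between smooth objects may always be checked on the dense set $M\setminus Z$.

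The {\bf residue} $\alpha$ of $\omega$ is the pullback of $\alpha'$ to $Z$. It is independent of the choices, because $t\omega=dt\wedge\alpha'$ along $Z$ and a change of $t$ alters $dt/t$ by a smooth form. A $b$-form with zero residue is smooth, since then locally $\alpha'=h\,dt+t\eta$ with $h,\eta$ smooth. Multiplying $d\omega=0$ and $\iota_{X_f}\omega=-df$ by $t$ and setting $t=0$ gives
\begin{equation}\label{eq:res}
d\alpha=0,\qquad \alpha(X_f)=\kappa .
\end{equation}

\subsection{The modular period}

The modular vector field of a volume form $\Omega$ is the derivation $f\mapsto(\mathcal L_{X_f}\Omega)/\Omega$. Changing $\Omega$ adds to it the Hamiltonian vector field of a smooth function.

\begin{definition}
A component $Z_0$ of $Z$ has {\bf modular period} $k>0$ if it is a mapping torus $(\Sigma\times[0,k])/\!\sim$ whose slices are the symplectic leaves and on which a modular vector field is $\partial/\partial s$. Here $s\colon Z_0\to\R/k\Z$ is the second coordinate.
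\end{definition}

A modular period exists, for instance, if $Z_0$ is compact and has a compact leaf \cite{GMP1}. For $\Omega=t\omega^n$ we have $\mathcal L_{X_f}\Omega=(X_f\log|t|)\,\Omega$, so the modular vector field is $-X_{\log|t|}$. By \eqref{eq:res}, $\alpha$ vanishes on the leaves and equals $-1$ on every modular vector field. Hence, when the modular period exists,
\begin{equation}\label{eq:ds}
\alpha=-ds\quad\text{on } Z_0 .
\end{equation}

\subsection{The inverse function theorem along a torus}

We use the following standard fact twice.

\begin{lemma}\label{lem:ift}
Let $\Psi$ be a smooth map from a neighborhood of a compact submanifold $L\subset M$ to $\T^n\times\R^n$. Suppose that $\Psi$ maps $L$ bijectively onto $\T^n\times\{0\}$ and that $d\Psi$ is invertible along $L$. Then $\Psi$ maps a neighborhood of $L$ diffeomorphically onto some $\T^n\times B^n$.
\end{lemma}

\begin{proof}
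Near $L$ the map is a local diffeomorphism. If it were injective on no neighborhood of $L$, there would be sequences $p_\nu\ne q_\nu$ with $\Psi(p_\nu)=\Psi(q_\nu)$, both converging to points of $L$. The limits coincide because $\Psi|_L$ is injective, and this contradicts local injectivity. So $\Psi$ is an open embedding near $L$. Its image contains some $\T^n\times B^n$ by compactness.
\end{proof}

\section{Integrable systems on $b$-symplectic manifolds}\label{sec:int}

\begin{definition}[\cite{KMS}]
A {\bf $b$-integrable system} consists of $b$-functions $F=(f_1,\dots,f_n)$ with $\{f_i,f_j\}=0$, whose differentials are independent as $b$-forms on dense subsets of $M$ and of $Z$. A point is {\bf regular} if the fields $X_i:=X_{f_i}$ are independent there as ordinary tangent vectors. These commuting fields span a foliation of the regular set, whose compact leaves are the {\bf Liouville tori}.
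\end{definition}

Let $L$ be a Liouville torus through a point of $Z$. It lies in $Z$, because the $X_i$ are tangent to $Z$. As in the theorem of \cite{KMS}, we take $f_n=\log|t|$. After subtracting multiples of $f_n$ and constants, the other integrals are smooth near $L$ and vanish on $L$. Put
\[
x=(x_1,\dots,x_n):=(f_1,\dots,f_{n-1},t).
\]
As in \cite{KMS}, dependence on $F$ alone is understood as dependence on this smooth version of $F$, which distinguishes the two sides of $Z$. Finally, let
\[
\Gamma=\Big\{\oint_\gamma\alpha \;:\; \gamma\text{ a loop in } L\Big\}\subset\R .
\]
If the component of $Z$ containing $L$ has modular period $k$, then $\Gamma\subset k\Z$ by \eqref{eq:ds}. The inclusion can be strict.

\begin{example}\label{ex:N}
Fix an integer $N\ge1$, and let $\Delta\subset\R^3$ be the lattice generated by $(1,0,0)$, $(0,1,0)$ and $(1/N,0,1)$. On $M=(\R^3/\Delta)\times(\R/2\pi\Z)$, with coordinates $(p,q,z,\tau)$, take
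\[
\omega=dp\wedge dq+\frac{d\tau}{\sin\tau}\wedge dz,\qquad F=\big(\sin(2\pi Np),\ \log|\sin\tau|\big).
\]
On the component $\{\tau=0\}$ we have $\alpha=dz$, and the symplectic leaves are the fibers of $z$ modulo $1$. Thus $k=1$. Since $X_1=2\pi N\cos(2\pi Np)\,\partial_q$ and $X_2=\cos\tau\,\partial_z$, the image of the plane $\{p=\tau=0\}$ is a Liouville torus. The vectors of $\Delta$ in this plane are generated by $(0,1,0)$ and $(0,0,N)$, so $\Gamma=N\Z$.

With the generators $(1,0,0)$, $(0,1,\sqrt2)$, $(0,0,1)$ instead, we get $\Gamma=\Z+\sqrt2\,\Z$. In that case there is no modular period.
\end{example}

\section{Action-angle variables for $b$-Poisson manifolds}\label{sec:aa}

\subsection{A product neighborhood of the Liouville torus}

\begin{proposition}\label{prop:nbhd}
If $\Gamma$ is discrete, then $\Gamma=c\Z$ for some $c>0$, and there are a neighborhood $U$ of $L$ and a diffeomorphism $(\varphi,x)\colon U\to\T^n\times B^n$ such that:
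\begin{enumerate}
\item[(a)] $L=\{x=0\}$, and the $X_i$ span the tangent spaces of the tori $\{x=\mathrm{const}\}$;
\item[(b)] on $L$, the functions $d\varphi_j(X_i)$ are constant and $\alpha=c\,d\varphi_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $X_i$ form a commuting frame on the compact connected manifold $L$. Their flow times $y_1,\dots,y_n$ therefore identify $L$ with $\R^n/\Lambda$ for a lattice $\Lambda$ of rank $n$. By \eqref{eq:res} we have $\alpha|_L=dy_n$. So $\Gamma=y_n(\Lambda)$ is nonzero, and $\Gamma=c\Z$ with $c>0$. A basis of $\Lambda\cap\ker y_n$, followed by an element of $\Lambda$ with $y_n=c$, is a basis of $\Lambda$. The coordinates $\varphi\colon L\to\T^n$ in this basis satisfy (b). Extend $\varphi$ to a tubular neighborhood of $L$.

By involutivity, $x$ is constant along the $X_i$. Suppose that $\sum b_i\,dx_i=0$ at a point of $L$. Applying the Poisson tensor gives $\sum_{i<n}b_iX_i+b_n\,tX_n=0$ there. As $t=0$, regularity gives $b_i=0$ for $i<n$, and then $b_n=0$ because $dt\neq0$. Hence $\ker dx=TL$ along $L$, and Lemma~\ref{lem:ift} applies to $(\varphi,x)$. Shrinking $B^n$ so that the $X_i$ remain independent gives (a).
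\end{proof}

\subsection{The action-angle theorem and its proof}

\begin{theorem}\label{thm:aa}
Let $F=(f_1,\dots,f_{n-1},f_n=\log|t|)$ be a $b$-integrable system on $(M,\omega)$, and let $m\in Z$ be a regular point whose integral manifold $L$ is compact. Suppose that the component $Z_0$ of $Z$ through $m$ has a modular period, or merely that $\Gamma$ is discrete. Then there are a neighborhood $U$ of $L$ and a diffeomorphism $(\theta,\sigma)\colon U\to\T^n\times B^n$, with $\sigma$ depending only on $F$, such that
\begin{equation}\label{eq:normal}
\omega|_U=\sum_{j=1}^{n-1}d\sigma_j\wedge d\theta_j+\frac{c}{\sigma_n}\,d\sigma_n\wedge d\theta_n .
\end{equation}
The constant $c$ is the positive generator of $\Gamma$ and is the modular period of $Z\cap U$. If $Z_0$ has modular period $k$, then $c=Nk$, where $N$ is the number of components of the intersection of $L$ with any symplectic leaf of $Z_0$.
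\end{theorem}

\begin{proof}
Under either hypothesis $\Gamma$ is discrete, so we may work in the coordinates $(\varphi,x)$ of Proposition~\ref{prop:nbhd}. Both $U$ and $Z\cap U$ deformation retract onto $L$.

\medskip
\noindent\emph{Step 1 -- subtracting the pole and taking periods.}
By (b), $\alpha=c\,d\varphi_n+dr$ on $Z\cap U$ for a smooth function $r$, which we extend to $U$ independently of $t$. The form
\[
\beta=\omega-\frac{dt}{t}\wedge(c\,d\varphi_n+dr)
\]
is closed, and it is smooth because its residue is zero. It vanishes on every torus $\{x=\mathrm{const}\}$, since $dt(X_i)=0$ gives $\beta(X_i,X_j)=\{f_i,f_j\}=0$. In particular it vanishes on $L$. Hence $\beta=d\lambda$ for a smooth $1$-form $\lambda$ on $U$, and $\lambda$ is closed on each torus.

Let $h_j(x)$ be the integral of $\lambda$ over the $j$-th coordinate circle of the torus at $x$. Then $\lambda-\sum h_j\,d\varphi_j$ is exact on each torus. Integrating it within each torus from $\varphi=0$ defines a smooth function $S$ on $U$. The form $\lambda-\sum h_j\,d\varphi_j-dS$ vanishes on the tori, so
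\[
\lambda=\sum_j h_j(x)\,d\varphi_j+dS-\sum_i u_i\,dx_i
\]
with $u_i\in C^\infty(U)$. Differentiating, and using $dt\wedge du_n=\frac{dt}{t}\wedge d(tu_n)$, we obtain
\begin{equation}\label{eq:key}
\omega=\sum_j da_j\wedge d\varphi_j+\sum_i df_i\wedge dg_i ,
\end{equation}
where $a_j=h_j$ and $g_j=u_j$ for $j<n$, while $a_n=h_n+c\log|t|$ and $g_n=r+tu_n$.

\medskip
\noindent\emph{Step 2 -- the actions.}
We have $da_j=\sum_iA_{ij}(x)\,df_i$ for the smooth matrix
\[
A_{ij}=\frac{\partial h_j}{\partial x_i}\quad(i<n),\qquad A_{nj}=t\,\frac{\partial h_j}{\partial t}+c\,\delta_{nj}.
\]
Contract \eqref{eq:key} with $X_l$, which annihilates all $f_i$ and $a_j$, and compare the coefficients of $df_i$. This gives
\[
\sum_jA_{ij}\,d\varphi_j(X_l)+X_lg_i=\delta_{il}
\]
off $Z$, hence on all of $U$. On $L$ the sum is constant by (b), so $X_lg_i$ is constant on $L$. It vanishes at a maximum of $g_i|_L$, so it vanishes on all of $L$. Therefore \emph{each $g_i$ is constant on $L$, and $A(0)$ is invertible}. Set
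\[
\sigma_j=h_j-h_j(0)\quad(j<n),\qquad \sigma_n=t\,e^{h_n/c},
\]
so that $da_j=d\sigma_j$ for $j<n$ and $da_n=c\,d\sigma_n/\sigma_n$. The last row of $A(0)$ is $(0,\dots,0,c)$, so the block $(\partial\sigma_j/\partial x_i)_{i,j<n}$ is invertible at $0$. Moreover $d\sigma_n$ is a nonzero multiple of $dt$ at $0$. After shrinking $B^n$, the map $x\mapsto\sigma$ is thus a diffeomorphism onto its image, and $A$ is invertible everywhere.

\medskip
\noindent\emph{Step 3 -- the angles.}
Put $v=A^{-1}g\colon U\to\R^n$ and $\theta=\varphi+v \pmod{\Z^n}$. Then $\sum_i g_i\,df_i=\sum_j v_j\,da_j$, and differentiating gives $\sum_i df_i\wedge dg_i=\sum_j da_j\wedge dv_j$. So \eqref{eq:key} becomes
\[
\omega=\sum_j da_j\wedge d\theta_j,
\]
which is \eqref{eq:normal}. Since $v$ is constant on $L$, the restriction $\theta|_L$ is a translate of $\varphi|_L$. Along $L$, the Jacobian of $(\theta,\sigma)$ with respect to $(\varphi,x)$ is block triangular, with diagonal blocks $I$ and $\partial\sigma/\partial x$. By Lemma~\ref{lem:ift}, $(\theta,\sigma)$ maps a smaller neighborhood $U$ of $L$ diffeomorphically onto some $\T^n\times B^n$.

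\medskip
It remains to interpret $c$. By \eqref{eq:normal}, the symplectic leaves of $Z\cap U$ are the level sets of $\theta_n$, and $-X_{\log|\sigma_n|}=-c^{-1}\partial/\partial\theta_n$ is a modular vector field. Hence $Z\cap U$ has modular period $c$. If $Z_0$ has modular period $k$, then $c\Z=\Gamma\subset k\Z$, so $c=Nk$ for a positive integer $N$. By \eqref{eq:ds} and (b), on $L$ we have $s=\mathrm{const}-Nk\varphi_n \pmod k$. Each leaf $\{s=\mathrm{const}\}$ therefore meets $L$ in exactly $N$ components.
\end{proof}

\begin{remark}
In any coordinates satisfying \eqref{eq:normal}, with $\sigma$ depending only on $F$, the torus $L$ is a level set of $\sigma$ and $\alpha=c\,d\theta_n$. This forces $\Gamma=c\Z$. So the discreteness of $\Gamma$ is necessary as well as sufficient. It is implicit in \cite{KMS}, whose statement presupposes a modular period. It also follows that $|c|$ does not depend on the coordinates. In the first system of Example~\ref{ex:N} it equals $N$, although $k=1$. One can always write \eqref{eq:normal} with $k$ in place of $c$ by using $N\theta_n$ as the last angle, but the map to $\T^n\times B^n$ is then an $N$-fold covering.
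\end{remark}

\begin{remark}
The KAM theorem of \cite[Section 5]{KMS} is formulated on the model \eqref{eq:normal} and does not use the value of $c$. It is therefore unaffected by the factor $N$.
\end{remark}

\end{document}
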